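\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[Separation cutoff for Glauber dynamics]{Separation cutoff for
Glauber dynamics up to the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glauber dynamics for the Ising model on a torus of any dimension is shown
to have a cutoff in separation distance at every temperature above the
critical one, and at every temperature when the external field is
non-zero. In zero field the cutoff occurs at twice the total variation
mixing time. More generally, a separation cutoff with window
$O(\log\log N)$ is proved for spin systems on $N$ sites with polynomial
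volume growth whose dynamics coalesces exponentially fast at each site.
The proof uses time reversal to express the transition density as an
average of non-negative terms, each of which involves only a sparse set of
sites.
\end{abstract}

\maketitle

\section{Introduction}

Glauber dynamics is the basic stochastic model for the approach of a spin
system to equilibrium; see \cite{LP} for an account of its mixing
properties. Consider the Ising model on the torus $(\ZZ/n\ZZ)^d$, with
inverse temperature $\beta\geq 0$ and external field $h$. It gives a
configuration $x$ of spins $\pm1$ the probability
\[ \pi(x)\propto\exp\Big(\beta\sum_{v\sim w}x(v)x(w)+h\sum_v x(v)\Big). \]
Under the dynamics, each spin is resampled at rate $1$ from its
conditional law given the other spins. Let $P_t(x,y)$ be the transition
probabilities, and let $\beta_c$ be the critical inverse temperature of
$\ZZ^d$ (infinite when $d=1$).

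The worst case total variation distance and separation distance at time
$t$ are
\[ d_{TV}(t)=\max_x\frac12\sum_y|P_t(x,y)-\pi(y)|,\qquad
s(t)=\max_{x,y}\left[1-\frac{P_t(x,y)}{\pi(y)}\right]. \]
For the first of these, Lubetzky and Sly \cite{LS1}, \cite{LS2},
\cite{LS3} confirmed Peres's prediction of a cutoff. Their sharpest result
on the torus reads as follows.

\begin{theorem}[\cite{LS3}]\label{TV}
Suppose that $h=0$ and $\beta<\beta_c$. Let $t_n$ be the first time at
which the expected spin at a site, starting from the all plus
configuration, is at most $n^{-d/2}$. Then the dynamics has a total
variation cutoff at time $t_n$, with a window of order $1$.
\end{theorem}

The problem treated here is whether there is also a cutoff in separation
distance. This distance governs strong stationary times \cite{AD} and the
acceptance probability of Fill's exact sampling algorithm \cite{Fi}.
Diaconis and Saloff-Coste \cite{DSa} proved Peres's cutoff criterion in
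separation for birth and death chains, and separation limit profiles are
studied in \cite{FN}. For the Ising model on the lattice the question
appears to have been open. Theorem \ref{TV} does not answer it. General
inequalities for reversible chains (Chapter 6 of \cite{LP}) only place the
decay of $s(t)$ between times $t_n$ and $2t_n$, and Hermon, Lacoin and
Peres \cite{HLP} showed that neither kind of cutoff implies the other. The
difficulty is that $s(t)$ depends on the relative error in probabilities
which are exponentially small in the volume. An exceptional event which is
negligible in total variation can be much more likely than these.

We answer the question at every point of the phase diagram outside the
line $\{h=0,\ \beta\geq\beta_c\}$. Let $m_\infty(t)$ be half the
difference between the expected spins at the origin at time $t$, for the
dynamics on $\ZZ^d$ started from all plus and from all minus.

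\begin{theorem}\label{main}
Let $d\geq1$.
\begin{enumerate}
\item Suppose that $\beta<\beta_c$ or $h\neq0$. Then
$\lambda=-\lim_{t\to\infty}t^{-1}\log m_\infty(t)$ exists and lies in
$(0,1]$. Glauber dynamics on $(\ZZ/n\ZZ)^d$ has a separation cutoff at
time $(d/\lambda+o(1))\log n$, with window $O(\log\log n)$.
\item Suppose that $\beta<\beta_c$. For any sequence of sets
$V\subset\ZZ^d$ of size $N\to\infty$, with arbitrary boundary conditions
and uniformly bounded site dependent fields, Glauber dynamics has a
separation cutoff at a time of order $\log N$, with window
$O(\log\log N)$.
\end{enumerate}
\end{theorem}

When $h=0$, the time in part 1 is asymptotic to $2t_n$. Thus the
separation cutoff is as late as the general inequalities allow.

The existence of the cutoff comes from Theorem \ref{general}, which
assumes neither monotonicity nor translation invariance and uses no
logarithmic Sobolev inequality. Its proof has two parts.

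\begin{enumerate}
\item We write $P_{t+T}(x,y)/\pi(y)$ as an average of likelihood ratios at
time $t$ on a random set of sites. The law of this set is biased by the
very unlikely event that the chain ends at $y$. Running the dynamics
backward from $y$ makes the biased law explicit, and shows that the set is
sparse once $T$ is a large multiple of $\log\log N$.
\item We show that small, widely spaced sets of sites make nearly
multiplicative contributions to a likelihood ratio. So as soon as $s(t)$
is not close to $1$, the local separation distances have a small sum. A
sparse random set then picks up a negligible part of that sum.
\end{enumerate}

The main constructions have earlier sources. The set of sites on which a
sequence of updates depends, and its decomposition into small distant
clusters, were introduced for total variation in \cite{LS1}. Running a
chain backward and then reconstructing the forward updates is the
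mechanism of Fill's algorithm \cite{Fi}, \cite{FMMR}. Our contribution is
to show that the second construction keeps the first under control after
conditioning on the final state, and to extract the sharp decay rate from
it (Lemma \ref{renewal}).

Section \ref{prelim} sets up spin systems and records the locality of the
dynamics. Section \ref{reversal} gives the time reversal and the formula
for the transition density. Section \ref{gen} proves the general cutoff
theorem. Section \ref{mono} treats monotone systems and locates the cutoff
on tori. Section \ref{ising} deduces Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

This section fixes the setting used in the rest of the paper. Let $a\geq2$
and $d\geq1$ be constants. The letter $C$ stands for a positive constant
depending only on $a$ and $d$, which may change from line to line. The
phrase ``$N$ large'' means larger than such a constant.

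Let $V$ be a metric space with $N$ points, called sites, whose closed
balls satisfy
\[ |B(v,r)|\leq ar^d\qquad(r\geq1). \]
Let $\Omega=\{1,\dots,q\}^V$ with $q\geq2$. A \emph{spin system} is a
probability $\pi$ on $\Omega$ of full support with two properties. The
conditional law of $x(v)$ given the other spins depends only on the spins
in $B(v,1)\setminus\{v\}$, and it gives every value probability at least
$1/a$. If $\mu$ is a probability on $\Omega$ and $A\subseteq V$, write
$\mu_A(z)$ for the $\mu$-probability of agreeing with $z$ on $A$. Thus
\begin{equation}\label{energy}
\pi_A(z)\geq a^{-|A|}.
\end{equation}

We realize the dynamics by random maps. Choose measurable functions
$\varphi_v(x,U)$, depending on $x$ only through $B(v,1)\setminus\{v\}$,
such that $\varphi_v(x,U)$ has the conditional law of the spin at $v$ when
$U$ is uniform on $[0,1]$. Each site has an independent Poisson clock of
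rate $1$, and each ring carries an independent uniform mark $U$. At a ring
of $v$, the spin $x(v)$ is replaced by $\varphi_v(x,U)$. Write $\omega$
for the collection of marked rings. Let $F_{r,t}:\Omega\to\Omega$ be the
map which applies the rings in $(r,t]$ in order. Then $F_{0,t}(x)$ has law
$P_t(x,\cdot)$.

Let $D(v,t)$ be the event that the function $x\mapsto F_{0,t}(x)(v)$ is
not constant, and put
\[ m(t)=\max_v\PP(D(v,t)). \]
The function $m$ is non-increasing. Also $m(t)\geq e^{-t}$, since the
clock at $v$ may not ring. We say that the dynamics \emph{coalesces
exponentially} if the functions $\varphi_v$ can be chosen so that
\begin{equation}\label{coal}
m(t)\leq ae^{-t/a}\qquad(t\geq0).
\end{equation}
All of these conditions are preserved when $a$ is increased.

For $A\subseteq V$, define the local separation distance
\[ s_A(t)=\max_{x,z}\left[1-\frac{P_t(x,\cdot)_A(z)}{\pi_A(z)}\right]. \]
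A likelihood ratio on $A$ is an average of likelihood ratios on any larger
set. Hence $s_A(t)$ increases with $A$, from $s_\emptyset(t)=0$ to
$s_V(t)=s(t)$. Moreover $s_A(t)$ bounds the total variation distance
between the marginals of $P_t(x,\cdot)$ and $\pi$ on $A$. The function
$s(t)$ is continuous and non-increasing, and $s(0)=1$.

A sequence of chains has a \emph{separation cutoff at time $t_N$ with
window $w_N$} if $w_N=o(t_N)$ and the following holds. For every
$\epsilon>0$ there is $c$ such that $s(t_N-cw_N)\geq1-\epsilon$ and
$s(t_N+cw_N)\leq\epsilon$ for all sufficiently large $N$. The total
variation notion is obtained by putting $d_{TV}$ in place of $s$.

We will often use the standard fact that information spreads at finite
speed. A \emph{path of length $k$ from $v$} is a sequence of $k$ rings,
the first of them at $v$, with strictly increasing or strictly decreasing
times, and with consecutive sites at distance at most $1$.

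\begin{lemma}\label{paths}
Fix a site $v$, a time interval of length $T$, and an integer $k\geq1$.
\begin{enumerate}
\item Whether the interval contains a path of length $k$ from $v$ is
determined by the rings in $B(v,k)$. If $k\geq8aT$, the probability of
such a path is at most $2e^{-k}$.
\item Suppose that there is no such path. Then the spin at $v$ throughout
the interval is unaffected by changes to the initial spins or the marked
rings outside $B(v,k)$. This also holds if the rings are applied in
reverse order.
\end{enumerate}
\end{lemma}

\begin{proof}
A path of length $k$ from $v$ stays in $B(v,k-1)$. There are at most $a^k$
possible sequences of sites. So the expected number of paths is at most
$2(aT)^k/k!\leq2(eaT/k)^k$, and $e/8<1/e$.

For part 2, compute the spin at $v$ recursively. Find the most recent ring
at $v$, then the most recent earlier ring at each neighboring site, and so
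on, using the initial spin when there is no such ring. The rings met form
paths from $v$, each of length less than $k$. So only sites of $B(v,k)$
are inspected.
\end{proof}

Throughout the paper we put
\[ \rho=\lceil\log^2N\rceil,\qquad T_0=\frac{\rho}{8a},\qquad
M=a(3\rho)^d,\qquad \eta=2Ne^{-\rho}. \]
When working in a time interval $(0,T]$ with $T\leq T_0$, let $\GG$ be the
event that it contains no path of length $\rho$ from any site. Lemma
\ref{paths} gives $\PP(\GG^c)\leq\eta$, and $\eta$ tends to $0$ faster
than any power of $N$.

\section{Time reversal}\label{reversal}

This section describes the updates conditionally on the final state of a
stationary chain, and uses the description to bound separation distance.
The construction is that of \cite{Fi}, \cite{FMMR}.

Fix a time horizon $T$. Let $\xi$ consist of Poisson rings in $(0,T]$,
each carrying two independent uniform variables $U',U''$. For $y\in\Omega$
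and $0\leq r\leq T$, let $Y^y_r$ be obtained from $y$ by applying the
rings in $(r,T]$ from the latest to the earliest, with marks $U'$. In
particular $Y^y_T=y$. For each ring, say at site $v$ and time $r$, use
$U''$ to draw a mark $U$ uniformly from the set
\[ \{U\in[0,1]:\varphi_v(Y^y_r,U)=Y^y_r(v)\}. \]
This set has measure at least $1/a$. The new mark is a function of $U''$
and of the spins of $Y^y_r$ in $B(v,1)$. Let $\omega^y$ denote the rings
with these new marks. All the $\omega^y$ are built from the same $\xi$.

\begin{lemma}\label{fill}
Let $Z_0$ have law $\pi$ and be independent of $\omega$, and let
$Z_T=F_{0,T}(Z_0)$. Conditionally on $Z_T=y$, the pair $(Z_0,\omega)$ has
the law of $(Y^y_0,\omega^y)$. Consequently, if $y'$ has law $\pi$ and is
independent of $\xi$, then $\omega^{y'}$ has the law of $\omega$.
\end{lemma}

\begin{proof}
Condition on the rings, and let $v_1,\dots,v_k$ be their sites in
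chronological order. The kernel $K_v$ of an update at $v$ is reversible
with respect to $\pi$. So the successive configurations $z_0,\dots,z_k$
have probability
\[ \pi(z_0)\prod_{i=1}^kK_{v_i}(z_{i-1},z_i)
=\pi(z_k)\prod_{i=1}^kK_{v_i}(z_i,z_{i-1}). \]
Hence $Z_T$ is independent of the rings, and given the rings and $Z_T=y$
the trajectory is distributed as $Y^y$. Given the trajectory, the marks
are independent. The $i$th is uniform on the set where
$\varphi_{v_i}(z_{i-1},U)=z_i(v_i)$. Finally
$\varphi_{v_i}(z_{i-1},U)=\varphi_{v_i}(z_i,U)$, because $z_{i-1}$ and
$z_i$ agree off $v_i$.
\end{proof}

Let $A(\omega)$ be the smallest set of sites such that $F_{0,T}(z)$
depends only on the restriction of $z$ to $A(\omega)$. This is the update
support of \cite{LS1}. The next result is the promised formula for the
transition density.

\begin{theorem}\label{expansion}
Let $x,y\in\Omega$ and $\mu=P_t(x,\cdot)$. Then
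\[ \frac{P_{t+T}(x,y)}{\pi(y)}
=\EE\left[\frac{\mu_{A(\omega^y)}(Y^y_0)}{\pi_{A(\omega^y)}(Y^y_0)}\right]. \]
In particular, $s(t+T)\leq\max_y\EE\,[s_{A(\omega^y)}(t)]$.
\end{theorem}

\begin{proof}
Fix $\omega$ and write $A=A(\omega)$. Whether $F_{0,T}(z)=y$ depends only
on the restriction of $z$ to $A$. Therefore
\[ \sum_{z:\,F_{0,T}(z)=y}\mu(z)
=\sum_{z:\,F_{0,T}(z)=y}\pi(z)\frac{\mu_A(z)}{\pi_A(z)}. \]
Averaging over $\omega$ gives
\[ P_{t+T}(x,y)=\EE\left[\frac{\mu_{A(\omega)}(Z_0)}
{\pi_{A(\omega)}(Z_0)}\,\mathbf{1}_{\{Z_T=y\}}\right]. \]
Now divide by $\pi(y)=\PP(Z_T=y)$ and apply Lemma \ref{fill}.
\end{proof}

To use this formula one must know that the conditioned updates still
forget the initial state. Define
\[ b(t,u)=\max_{y,v}\PP\big(\omega^y\in D(v,t)\big),
\quad\mbox{where the horizon is }T=t+u. \]
So $b(t,u)$ is the analog of $m(t)$ when one conditions on the state $u$
units of time later. If none of the events $D(v,t)$ occurs, then
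$A(\omega)$ is empty. Applying Theorem \ref{expansion} with $\mu$ a point
mass therefore gives
\begin{equation}\label{sb}
s(t+u)\leq N\,b(t,u).
\end{equation}

\begin{lemma}\label{renewal}
Suppose that $t+u\leq T_0$. Then
\begin{enumerate}
\item $b(t,u)\leq m(t)+M\,m(u)\,b(t,0)+\eta$.
\item $b(t+u,0)\leq M\,b(t,u)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y$ and $v$, and let $y'$ have law $\pi$ and be independent of $\xi$.
Let $H$ be the event that $Y^y_t$ and $Y^{y'}_t$ differ somewhere in
$B(v,3\rho)$. The rings in $(t,t+u]$, read backward with marks $U'$, are
distributed as the marked rings of the dynamics over a time $u$. Hence
$\PP(H)\leq M\,m(u)$.

Suppose that $\GG$ occurs and $H$ does not. For $w\in B(v,\rho+1)$ one has
$B(w,\rho)\subseteq B(v,3\rho)$. So Lemma \ref{paths} gives
$Y^y_r(w)=Y^{y'}_r(w)$ for all $r\leq t$. It follows that $\omega^y$ and
$\omega^{y'}$ have the same marks in $B(v,\rho)$ during $(0,t]$. By Lemma
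\ref{paths} again, $\omega^y\in D(v,t)$ if and only if
$\omega^{y'}\in D(v,t)$. The latter event has probability at most $m(t)$,
by Lemma \ref{fill}.

Next condition on $y'$ and on the part of $\xi$ in $(t,t+u]$. This
determines both $H$ and $z=Y^y_t$. The restriction of $\omega^y$ to
$(0,t]$ is then distributed as $\omega^z$ for the horizon $t$. Thus
\[ \PP\big(H\cap\{\omega^y\in D(v,t)\}\big)\leq\PP(H)\,b(t,0). \]
Adding these two contributions and $\PP(\GG^c)$ proves part 1.

On $\GG$, the spin at $v$ at time $t+u$ depends on the configuration at
time $t$ only through $B(v,\rho)$. So $D(v,t+u)$ implies $D(w,t)$ for some
$w\in B(v,\rho)$. A union bound proves part 2.
\end{proof}

\begin{cor}\label{crude}
If \eqref{coal} holds and $N$ is large, then $6a\log N\leq T_0$ and
$s(6a\log N)\leq1/2$.
\end{cor}

\begin{proof}
Take $t=u=3a\log N$. By \eqref{sb} and part 1 of Lemma \ref{renewal},
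\[ s(2t)\leq N\big((M+1)aN^{-3}+\eta\big). \qedhere \]
\end{proof}

\section{General spin systems}\label{gen}

This section proves that exponential coalescence forces a separation
cutoff. We assume \eqref{coal} throughout, and that $N$ is large. Set
\[ K=\lceil\log N\rceil,\quad W=K\lceil a(7\rho)^d\rceil,\quad R=W^2,\quad
\ell=5KR,\quad \chi=\lceil a(3\ell)^d\rceil. \]
Each of these numbers is at most $(\log N)^C$. The clusters of sites
considered below have at most $W$ points and are more than $2R$ apart.
Since $R$ is much larger than $W$, the dependence between two clusters is
small even in comparison with the least likely pattern on one of them.

\begin{lemma}\label{product}
Let $A_1,\dots,A_k$ be non-empty sets of at most $W$ sites each, at
pairwise distances greater than $2R$. Let $A$ be their union. Then for
$t\leq T_0$,
\[ 1-2\exp\Big(-\sum_is_{A_i}(t)\Big)\ \leq\ s_A(t)\ \leq\
\sum_is_{A_i}(t)+\frac2{N^2}. \]
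\end{lemma}

\begin{proof}
The sets $B_i=\bigcup_{v\in A_i}B(v,R)$ are disjoint. Put
\[ \epsilon=W\big(2e^{-R}+ae^{-R/(8a^2)}\big). \]
Since $R=W^2$ and $W\geq\log N$, one has $\epsilon\leq a^{-W}N^{-3}$.

Let $E_i$ be the event that $(0,t]$ contains a path of length $R$ from a
site of $A_i$. As $R\geq\rho\geq8at$, Lemma \ref{paths} gives
$\PP(E_i)\leq\epsilon$. Fix $x,z\in\Omega$, and let $S_i$ be the event
that $F_{0,t}(x)$ agrees with $z$ on $A_i$. By Lemma \ref{paths}, the
events $S_i\setminus E_i$ and $S_i\cup E_i$ depend only on the marked
rings in $B_i$ and on the restriction of $x$ to $B_i$. Independence over
$i$ gives
\begin{equation}\label{prodmu}
\prod_i(\mu_i-\epsilon)_+\ \leq\ P_t(x,\cdot)_A(z)\ \leq\
\prod_i(\mu_i+\epsilon).
\end{equation}
Here $\mu_i=P_t(x_i,\cdot)_{A_i}(z)$, where $x_i$ may be any configuration
which agrees with $x$ on $B_i$.

The same reasoning applies to $\pi$. Take $T=R/(8a)$ and represent $\pi$
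as the law of $F_{0,T}(Z_0)$, with $Z_0$ stationary. Let $E_i'$ be the
event that for some $v\in A_i$, either $(0,T]$ contains a path of length
$R$ from $v$, or $D(v,T)$ occurs. This event depends only on the marked
rings in $B_i$, and $\PP(E_i')\leq\epsilon$ by \eqref{coal}. Outside
$E_i'$, those marked rings determine $F_{0,T}(Z_0)$ on $A_i$. So with
$\pi_i=\pi_{A_i}(z)$,
\begin{equation}\label{prodpi}
\prod_i(\pi_i-\epsilon)\ \leq\ \pi_A(z)\ \leq\ \prod_i(\pi_i+\epsilon).
\end{equation}
Note that $\epsilon\leq N^{-3}\pi_i$ by \eqref{energy}, and that
$k\leq N$.

Write $s_i=s_{A_i}(t)$. For all $x$ and $z$, \eqref{prodmu} and
\eqref{prodpi} yield
\[ \frac{P_t(x,\cdot)_A(z)}{\pi_A(z)}
\geq\prod_i\frac{(1-s_i-N^{-3})_+}{1+N^{-3}}
\geq1-\sum_is_i-\frac2{N^2}. \]
This is the upper bound on $s_A(t)$. For the lower bound, let $(x_i,z_i)$
attain the maximum defining $s_i$. Choose $x$ agreeing with $x_i$ on $B_i$
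and $z$ agreeing with $z_i$ on $A_i$, for every $i$. Then
\[ \frac{P_t(x,\cdot)_A(z)}{\pi_A(z)}
\leq\prod_i\frac{1-s_i+N^{-3}}{1-N^{-3}}
\leq\exp\Big(\frac3{N^2}-\sum_is_i\Big), \]
and $e^{3/N^2}\leq2$.
\end{proof}

We compare $s(t)$ in both directions with a sum of local separation
distances. Define
\[ \sigma_v(t)=\max\{s_A(t):A\subseteq B(v,\ell),\ |A|\leq W\},\qquad
\Lambda(t)=\sum_v\sigma_v(t). \]

\begin{prop}\label{lower}
For $t\leq T_0$, one has $s(t)\geq1-2e^{-\Lambda(t)/\chi}$.
\end{prop}

\begin{proof}
Color the sites greedily with $\chi$ colors, so that sites of the same
color are more than $3\ell$ apart. Some color class carries at least a
fraction $1/\chi$ of the sum $\Lambda(t)$. For each $v$ in that class,
choose a non-empty set attaining $\sigma_v(t)$. These sets are more than
$\ell>2R$ apart. Apply Lemma \ref{product} to them, and recall that
$s(t)\geq s_A(t)$.
\end{proof}

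The reverse comparison gains any fixed power of $\log N$, at the price of
a delay of order $\log\log N$.

\begin{prop}\label{upper}
There is $T\leq C\log\log N$ such that for all $t\leq T_0$,
\[ s(t+T)\leq\frac{\Lambda(t)}{\chi\log^3N}+\frac4{N^2}. \]
\end{prop}

\begin{proof}
Put $p=1/(\chi\log^3N)$. By \eqref{coal} there is $u\leq C\log\log N$ with
$(M+1)m(u)\leq p/2$. Take the horizon $T=2u$, which is at most $T_0$. Fix
$y$, and call a site $v$ \emph{live} if $\omega^y\in D(v,u)$. By part 1 of
Lemma \ref{renewal}, each site is live with probability at most
$p/2+\eta$.

Let $L_v$ be the event that $v$ is live when the construction of
$\omega^y$ is repeated after erasing from $\xi$ all rings outside
$B(v,3\rho)$. On $\GG$, the erasure does not change the backward
trajectory in $B(v,\rho+1)$. So it does not change the marks in
$B(v,\rho)$, and it does not change whether $v$ is live. Hence
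$\PP(L_v)\leq p/2+2\eta\leq p$. The events $L_v$ at sites more than
$6\rho$ apart from each other are mutually independent.

Let $\mathcal S$ be the event that no ball of radius $\ell$ contains $K$
sites, pairwise more than $6\rho$ apart, at all of which $L_v$ occurs.
Such a ball has at most $\chi$ sites, so
\[ \PP(\mathcal S^c)\leq N(\chi p)^K=N(\log N)^{-3K}\leq N^{-2}. \]

Suppose that $\GG\cap\mathcal S$ occurs. Let $I$ be a maximal set of live
sites which are pairwise more than $6\rho$ apart. The map $F_{0,u}$
associated with $\omega^y$ is constant in each coordinate which is not
live. At a live site $w$ it depends only on the initial spins in
$B(w,\rho)$. Since $F_{0,T}=F_{u,T}\circ F_{0,u}$, it follows that
\[ A(\omega^y)\subseteq\bigcup_{v\in I}B(v,7\rho). \]

Join two points of $I$ when their distance is at most $3R$, and let
$I_1,\dots,I_k$ be the connected components. A component with at least $K$
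points would contain a connected set of exactly $K$ points. That set would
lie in a ball of radius $3KR\leq\ell$, contrary to $\mathcal S$. So every
component has fewer than $K$ points.

Put $A_j=\bigcup_{v\in I_j}B(v,7\rho)$. Then $|A_j|\leq W$, and
$A_j\subseteq B(v,\ell)$ for each $v\in I_j$. Distinct sets $A_j$ are more
than $3R-14\rho\geq2R$ apart. Lemma \ref{product} now gives
\[ s_{A(\omega^y)}(t)\leq\sum_js_{A_j}(t)+\frac2{N^2}
\leq\sum_{v\ \mathrm{live}}\sigma_v(t)+\frac2{N^2}. \]
Outside $\GG\cap\mathcal S$ we use the bound $1$. Taking expectations,
\[ \EE\,[s_{A(\omega^y)}(t)]\leq p\Lambda(t)+\frac3{N^2}+\eta, \]
and the result follows from Theorem \ref{expansion}.
\end{proof}

It remains to see that the mixing time is much larger than the delay.

\begin{lemma}\label{onesite}
For every site $v$ and every $t$, one has $s_{\{v\}}(t)\geq e^{-t}$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator that the spin at $v$ equals $1$, and let $\theta$
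be its mean under $\pi$. The Dirichlet form of $f$ is the expected
conditional variance of $f$ given the spins off $v$. This is at most the
variance $\theta(1-\theta)$. For the stationary chain $Z$, the spectral
theorem and Jensen's inequality therefore give
\[ \mathrm{Cov}(f(Z_0),f(Z_t))\geq\theta(1-\theta)e^{-t}. \]
Equivalently, $\PP(Z_t(v)=1\mid Z_0(v)\neq1)\leq\theta(1-e^{-t})$. The
same bound must hold from at least one deterministic initial state.
\end{proof}

\begin{theorem}\label{general}
Consider a spin system on $N$ sites whose dynamics coalesces
exponentially. If $N$ is large, there is a time $t^*$ with
\[ \log N-C\log\log N\leq t^*\leq C\log N \]
such that
\[ s(t^*)=1-\frac1N,\qquad s(t^*+C\log\log N)\leq\frac1{\log N}. \]
In particular, any sequence of such systems with $a,d$ fixed and
$N\to\infty$ has a separation cutoff with window $O(\log\log N)$.
\end{theorem}

\begin{proof}
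Let $t^*$ be the first time at which $s=1-1/N$. By Corollary \ref{crude},
$t^*\leq6a\log N\leq T_0$. Proposition \ref{lower} gives
$\Lambda(t^*)\leq\chi\log(2N)$. Proposition \ref{upper} then gives
\[ s(t^*+T)\leq\frac{\log(2N)}{\log^3N}+\frac4{N^2}\leq\frac1{\log N}. \]
Finally, Lemma \ref{onesite} gives
$Ne^{-t^*}\leq\Lambda(t^*)\leq\chi\log(2N)$, which is the lower bound on
$t^*$.
\end{proof}

\section{Monotone spin systems}\label{mono}

This section reduces the hypothesis of Theorem \ref{general} to a property
of $\pi$ for monotone systems, and then finds the cutoff time on a torus.

Call a spin system \emph{monotone} if the conditional law of each spin is
stochastically increasing in the other spins. In this case we take
$\varphi_v(x,\cdot)$ to be the quantile function of that law. The maps
$F_{r,t}$ then preserve the coordinatewise order. Let $X^+_t$ and $X^-_t$
be the images under $F_{0,t}$ of the largest and smallest configurations.
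Then
\[ D(v,t)=\{X^+_t(v)\neq X^-_t(v)\}. \]

For a set $B$ of sites, let $\pi_B^+$ and $\pi_B^-$ be the conditional
laws on $B$ given that all other spins equal $q$, respectively $1$. The
system has \emph{weak spatial mixing} if for all $v$ and all $r\geq1$,
\begin{equation}\label{wsm}
\EE_{\pi^+_{B(v,r)}}[x(v)]-\EE_{\pi^-_{B(v,r)}}[x(v)]\leq ae^{-r/a}.
\end{equation}

For translation invariant systems, the next two results and their proofs
go back to Holley \cite{Ho} and to Martinelli and Olivieri \cite{MO}. We
give the arguments because constants which are uniform over inhomogeneous
systems are needed.

\begin{lemma}\label{submult}
For all $t,u\geq0$, one has $m(t+u)\leq C(1+u)^d\,m(t)\,m(u)$.
\end{lemma}

\begin{proof}
Let $L$ be the least $k\geq1$ such that $(t,t+u]$ contains no path of
length $k$ from $v$. Let $D'$ be the event that $F_{t,t+u}(\cdot)(v)$ is
not constant. For $D(v,t+u)$ to occur, $D'$ must occur, and so must
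$D(w,t)$ for some $w\in B(v,L)$. The two time intervals are independent,
so
\[ \PP(D(v,t+u))\leq m(t)\,\EE[aL^d\mathbf 1_{D'}]. \]
With $k_0=\lceil8au\rceil+1$, Lemma \ref{paths} gives
\[ \EE[L^d\mathbf 1_{D'}]\leq k_0^d\,m(u)+\sum_{k\geq k_0}2(k+1)^de^{-k}
\leq C(1+u)^d\big(m(u)+e^{-u}\big). \]
To finish, recall that $e^{-u}\leq m(u)$.
\end{proof}

\begin{prop}\label{MO}
A monotone spin system satisfying \eqref{wsm} satisfies \eqref{coal},
after $a$ is replaced by a larger constant depending only on $a$ and $d$.
\end{prop}

\begin{proof}
Fix $v$ and $B=B(v,r)$. Consider the two frozen chains on $B$, in which
the spins outside $B$ are held at $q$, respectively $1$. Drive them by the
same marked rings as the full chain. If they start above, respectively
below, the full chain on $B$, they remain so. Their stationary laws are
$\pi_B^+$ and $\pi_B^-$. Hence the marginal of $\pi$ on $B$ lies
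stochastically between these two laws.

In one unit of time, with probability at least $((1-e^{-1})/a)^{|B|}$,
every site of $B$ rings and its last mark is below $1/a$. All spins in $B$
then equal $1$, whatever the initial state. So the frozen chains converge
at a rate depending only on $a,d,r$. Comparing $X^\pm$ with them shows
that $m(t)\leq2ae^{-r/a}$ once $t$ exceeds a constant depending on
$a,d,r$. Thus $m(t)\to0$, uniformly over the systems considered.

We claim next that
\begin{equation}\label{square}
m(2t)\leq ar^dm(t)^2+ae^{-r/a}.
\end{equation}
The configurations $X^+_t$ and $X^-_t$ differ somewhere on $B$ with
probability at most $ar^dm(t)$. A disagreement at $v$ at time $2t$ also
requires $F_{t,2t}(\cdot)(v)$ to be non-constant, which is an independent
event. This accounts for the first term. If instead $X^+_t=X^-_t$ on $B$,
then both agree there with $Z_t=F_{0,t}(Z_0)$, where $Z_0$ is stationary.
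In that case $X^\pm_{2t}(v)$ lie between the values at $v$ of the two
frozen chains started at time $t$ from $Z_t$. The difference of these two
values is a non-negative integer. Its expectation is at most the left side
of \eqref{wsm}, since the law of $Z_t$ on $B$ lies between $\pi^-_B$ and
$\pi^+_B$. This proves \eqref{square}.

Taking $r=2a\log(1/m(t))$ in \eqref{square} gives $m(2t)\leq m(t)^{3/2}$
whenever $m(t)$ is below a small constant. So there is $t_1\leq C$ with
$m(2^jt_1)\leq\exp(-(3/2)^j)$ for all $j\geq0$. This decay is faster than
any power of the time. Hence for some $u$ bounded in terms of $a$ and $d$,
Lemma \ref{submult} gives $m(t+u)\leq m(t)/2$ for all $t$.
\end{proof}

Now let $V=(\ZZ/n\ZZ)^d$ with the graph metric, so that $N=n^d$. Let
\[ \pi(x)\propto\exp\Big(\sum_{v\sim w}J(x(v),x(w))+\sum_vg(x(v))\Big), \]
where $J$ is symmetric and the real functions $J,g$ do not depend on $n$.
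Write $m_n$ for the function $m$. Balls of radius $\lfloor n/4\rfloor$ in
the torus are isomorphic to those of $\ZZ^d$. So by Lemma \ref{paths},
$m_n(t)$ converges to the corresponding quantity $m_\infty(t)$ for
$\ZZ^d$, and for large $n$,
\begin{equation}\label{torus}
|m_n(t)-m_\infty(t)|\leq2e^{-\lfloor n/4\rfloor}\qquad(t\leq T_0).
\end{equation}

\begin{theorem}\label{location}
Suppose that these systems are monotone and satisfy \eqref{wsm} with $a$
independent of $n$. Then $\lambda=-\lim_{t\to\infty}t^{-1}\log
m_\infty(t)$ exists and lies in $(0,1]$. For fixed $c>0$,
\[ \lim_{n\to\infty}s(c\log N)=
\begin{cases}1&\mbox{if }c<1/\lambda,\\ 0&\mbox{if }c>1/\lambda.\end{cases} \]
\end{theorem}

\begin{proof}
By Proposition \ref{MO} we may assume \eqref{coal}. Letting $n\to\infty$
shows that $e^{-t}\leq m_\infty(t)\leq ae^{-t/a}$, and that $m_\infty$
satisfies Lemma \ref{submult}. Iterating that lemma gives, for each $u>0$,
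\[ \limsup_{t\to\infty}\frac{\log m_\infty(t)}t
\leq\frac{\log\big(C(1+u)^dm_\infty(u)\big)}u. \]
Taking the lower limit as $u\to\infty$ shows that $\lambda$ exists, and
$1/a\leq\lambda\leq1$. By \eqref{torus}, for each fixed $c>0$,
\begin{equation}\label{rate}
m_n(c\log N)=N^{-\lambda c+o(1)}.
\end{equation}

Suppose that $c<1/\lambda$, and let $t=c\log N$. Since separation bounds
total variation, every site $v$ satisfies
\[ m_n(t)\leq\sum_{i=2}^q\big[\PP(X^+_t(v)\geq i)-\PP(X^-_t(v)\geq i)\big]
\leq2q\,s_{\{v\}}(t). \]
Thus $\Lambda(t)\geq N^{1-\lambda c+o(1)}$. As $\chi=N^{o(1)}$,
Proposition \ref{lower} shows that $s(t)\to1$.

Suppose that $c>1/\lambda$. Fix an integer $k$ with $\lambda c(k-1)/k>1$,
and put $\tau=(c/k)\log N$. The two parts of Lemma \ref{renewal} give, for
$1\leq j<k$,
\[ b((j+1)\tau,0)\leq M\,m_n(j\tau)+M^2\,m_n(\tau)\,b(j\tau,0)+(M+1)\eta. \]
Here $M=N^{o(1)}$ and $b(\tau,0)\leq1$. By \eqref{rate} and induction on
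$j$,
\[ b(j\tau,0)\leq N^{-\lambda c(j-1)/k+o(1)}\qquad(1\leq j\leq k). \]
Finally \eqref{sb} gives
\[ s(c\log N)\leq N\,b(k\tau,0)\leq N^{1-\lambda c(k-1)/k+o(1)}\to0.
\qedhere \]
\end{proof}

\section{The Ising model}\label{ising}

This section completes the proof of Theorem \ref{main}. After relabeling
the spins as $1,2$, a ferromagnetic Ising model with bounded fields is a
monotone spin system. So only \eqref{wsm} has to be checked. We use three
known results about the equilibrium measure. Let $\delta(r)$ be the
difference between the expected spins at the center of a ball of radius
$r$ in $\ZZ^d$, under plus and under minus boundary conditions.

\begin{enumerate}
\item[(a)] If $h=0$ and $\beta<\beta_c$, then $\delta(r)$ decays
exponentially in $r$. This is the case $q=2$ of the sharpness theorem of
Duminil-Copin, Raoufi and Tassion \cite{DRT}.
\item[(b)] If $h\neq0$, then $\delta(r)$ decays exponentially in $r$ for
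every $\beta\geq0$. This is the exponential weak mixing theorem of Ott
\cite{Ot}.
\item[(c)] Consider a ferromagnetic Ising model on a finite graph with an
arbitrary site dependent field. The difference between the expected spins
at a site, under plus and under minus conditions on a given set, is
largest when the field is identically zero. This is due to Ding, Song and
Sun \cite{DSS}.
\end{enumerate}

Results (a) and (b) are usually stated for cubes. This is equivalent,
because the influence of the boundary decreases as the domain grows.

\begin{proof}[Proof of Theorem \ref{main}]
For part 1, results (a) and (b) give \eqref{wsm} on the torus for
$r\leq n/4$. The left side of \eqref{wsm} is non-increasing in $r$ and
vanishes for $r\geq dn/2$. So \eqref{wsm} holds for all $r$, with a larger
constant independent of $n$. Proposition \ref{MO} and Theorem
\ref{general} give the cutoff and its window. Theorem \ref{location} gives
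its position. The two definitions of $m_\infty$ agree, since for spins
$\pm1$ the probability that $X^+_t(v)\neq X^-_t(v)$ is
$\frac12\EE[X^+_t(v)-X^-_t(v)]$.

For part 2, give $V$ the $\ell^1$ metric of $\ZZ^d$, and absorb the
boundary conditions into the field. By (c), the left side of \eqref{wsm}
can only increase when the field is set to zero. By the Griffiths
inequalities, it can only increase further when the missing sites and
edges of $\ZZ^d$ are restored. So (a) gives \eqref{wsm}, uniformly in $V$
and in the boundary conditions. Proposition \ref{MO} and Theorem
\ref{general} finish the proof.
\end{proof}

{\bf Remarks:}

\begin{enumerate}
\item For $h=0$ and $\beta<\beta_c$, the expected spin in Theorem \ref{TV}
equals $m_n(t)$. So \eqref{rate} gives $t_n\sim\frac d{2\lambda}\log n$,
which is the factor $2$ mentioned in the introduction. On the cycle,
Glauber's computation \cite{Gl} gives $m_n(t)=e^{-(1-\tanh2\beta)t}$. The
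separation cutoff is then at time $(1+o(1))\log n/(1-\tanh2\beta)$.

\item Theorem \ref{general} also applies without monotonicity. Suppose
that each site has at most $\Delta$ neighbors, and that each update can be
made to ignore them with probability $\gamma$. Comparison with a branching
process gives $m(t)\leq e^{-(1-\Delta(1-\gamma))t}$. So \eqref{coal} holds
when $\Delta(1-\gamma)<1$.

\item We do not obtain a window of order $1$ or a limit profile. The
$\log\log N$ comes from thinning the update support until its clusters are
a power of $\log N$ apart, and this step also uses polynomial growth in an
essential way. Nothing is claimed here on the line
$\{h=0,\ \beta\geq\beta_c\}$.
\end{enumerate}

\end{document}
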